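\documentclass{elsarticle}

\usepackage{amsthm, amsmath, amssymb, mathrsfs, enumerate}

\newcommand{\pow}{\ensuremath{\mathscr{P}}}
\newcommand{\RR}{\ensuremath{\mathbb{R}}}
\newcommand{\AD}{\ensuremath{\mathsf{AD}}}
\newcommand{\ZF}{\ensuremath{\mathsf{ZF}}}
\newcommand{\OD}{\ensuremath{\mathrm{OD}}}
\newcommand{\bGamma}{\mathbf{\Gamma}}
\newcommand{\bDelta}{\mathbf{\Delta}}
\newcommand{\bLambda}{\mathbf{\Lambda}}
\newcommand{\fhi}{\varphi}
\newcommand{\lex}{<_{\mathrm{lex}}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\ot}{\operatorname{ot}}
\newcommand{\restr}[2]{#1 \restriction #2}
\newcommand{\seq}[2]{\langle #1 \mid #2 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}{Definition}

\begin{document}

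\begin{frontmatter}
\title{Regularity without choice: Galvin's theorem for the power set of $\omega_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that under the Axiom of Determinacy every coloring of the pairs of
subsets of $\omega_1$ by real numbers is constant on a copy of
$\pow(\omega_1)$. This proves the conjecture of Chan, Jackson and Trang that
$\pow(\omega_1)$ has globally regular cardinality. The same results hold at
every cardinal with a good coding system.
\end{abstract}

\begin{keyword}
Determinacy \sep partition properties \sep cardinality
\MSC 03E60 \sep 03E02
\end{keyword}
\end{frontmatter}

\section{Introduction}

Given two sets\footnote{Our base theory is $\ZF$, and $|X| \leq |Y|$ means that
there is an injection of $X$ into $Y$. By $\RR$ we mean ${}^\omega\omega$.} $X$
and $Y$, we say that $X$ is \emph{$Y$-regular} if every function from $X$ to $Y$
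has a fiber of cardinality $|X|$, and that $X$ is \emph{globally regular} if it
is $Y$-regular whenever $|X| \nleq |Y|$. For an infinite well-orderable $X$ this
is the usual notion of regular cardinal. Under the Axiom of Determinacy $\AD$,
however, there are many non-well-orderable cardinalities, and a globally regular
set must be tested against all of them. Chan, Jackson and Trang have found that
in this context $\pow(\omega_1)$ is $Y$-regular for a number of specific sets
$Y$, and have conjectured that it is globally regular (see \cite{pieces}, and
\cite{jacksontalk} for the related notion of primeness). We will prove this
conjecture from $\AD$ alone.

The conjecture will be derived from a partition theorem. Galvin \cite{galvin}
proved that every sufficiently regular finite coloring of the pairs of reals is
constant on the pairs from a perfect set, and Blass \cite{blass} found the
correct generalization to $n$-tuples. L\"ucke, Schlicht and Weinert \cite{lsw}
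showed by forcing that the analogue of Galvin's theorem for the lexicographic
order on $\pow(\kappa)$, with $\kappa$ uncountable and arbitrary colorings, is
consistent with $\ZF$. We will show that it follows from $\AD$ for
$\kappa = \omega_1$, even with continuum many colors: for every
$c \colon [\pow(\omega_1)]^2 \to \RR$ there is a homogeneous set which is
lexicographically isomorphic to $\pow(\omega_1)$ (Theorem \ref{theormain}). This
has the following consequences under $\AD$ (see Theorems \ref{theorregular} and
\ref{theorsmallsets}):
\begin{enumerate}
\item every function on $\pow(\omega_1)$, whatever its range, is either constant
or injective on a set of cardinality $|\pow(\omega_1)|$, so that
$\pow(\omega_1)$ is globally regular;

\item if $\pow(\omega_1)$ injects into a product of countably many sets then it
injects into one of the factors, so that in particular it is \emph{prime} in the
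sense of \cite{jacksontalk};

\item the lexicographic order on $\pow(\omega_1)$ embeds into every linear order
of cardinality at least $|\pow(\omega_1)|$;

\item assuming $\AD^+$, if $X$ is a surjective image of $\RR$ and
$\pow(\omega_1)$ injects into the set of countable subsets of $X$, then
$|\pow(\omega_1)| \leq |X|$. From the same hypotheses Chan \cite{chancountable}
obtained $|[\omega_1]^\omega| < |X|$, and our conclusion is the best possible
one.
\end{enumerate}

The natural tool for such problems is Martin's strong partition property
$\omega_1 \to (\omega_1)^{\omega_1}_2$, which can handle pairs of sets that are
interleaved in one prescribed way. The difficulty is that the subsets of a
homogeneous set are interleaved in all possible ways, and the interleaving of a
single pair can code any real. Our main step (Lemma \ref{lemmadecoding}) is the
construction, inside any uncountable $H \subseteq \omega_1$, of a copy of
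$\pow(\omega_1)$ in which every pair can be recovered from one subset of $H$ and
one ordinal, by a rule that does not depend on $H$.

The arguments apply to every cardinal with a good coding system in the sense of
Martin, and we will present them in this generality. They do not apply to
$\omega_2$, which fails to have the strong partition property, and we leave open
the question from \cite{pieces} whether $\pow(\omega_2)$ is $2$-regular. Two
ingredients of the proof are not new: Proposition \ref{proptails} is a form of
the almost everywhere short length club uniformization of Chan and Jackson (see
\cite{chanjackson} and \cite{behavior}), and the tree built at the end of the
proof of Theorem \ref{theormain} is the familiar one from Galvin's theorem.

\section{Basic facts and good coding systems}\label{sectioncoding}

Our general references are \cite{mosch}, \cite{jacksonhandbook} and
\cite{chanintro}. Throughout the paper $\kappa$ is an uncountable regular
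cardinal, and all arithmetic is ordinal arithmetic. For $H \subseteq \kappa$ we
denote by $[H]^\kappa$ and $[H]^{<\kappa}$ the sets of strictly increasing
sequences from $H$ of length $\kappa$ and of length less than $\kappa$,
respectively, and we identify such sequences with their ranges. For
$h \in [\kappa]^\kappa$ we define $\hat{h} \in [\kappa]^\kappa$ by
\[ \hat{h}(\xi) = \sup\nolimits_{n<\omega} h(\omega\xi+n). \]

\begin{defin}\label{defcoding}
A \emph{good coding system} for $\kappa$ consists of a boldface pointclass
$\bGamma$ closed under projections and of an assignment to each $x \in \RR$ of a
partial function $\fhi_x$ from $\kappa$ to $\kappa$ such that, letting
$\bDelta = \bGamma \cap \breve{\bGamma}$,
\begin{enumerate}[i)]
\item every total function from $\kappa$ to $\kappa$ is of the form $\fhi_x$;
\item $\{x \mid \fhi_x(\alpha) = \beta\} \in \bDelta$ for all
$\alpha,\beta<\kappa$;
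\item $\bDelta$ is closed under well-ordered unions of length less than
$\kappa$;
\item (\emph{boundedness}) if $A$ is the projection of a set in $\bDelta$ and
$\fhi_x(\alpha)$ is defined for all $x \in A$, then
$\sup_{x \in A} \fhi_x(\alpha) < \kappa$.
\end{enumerate}
\end{defin}

Under $\AD$ there is a good coding system for $\omega_1$, with
$\bGamma = \mathbf{\Sigma}^1_1$. This is due to Martin, see
\cite[Section 4]{chanintro}. By work of Jackson the same is true of the odd
projective ordinals, see \cite{jacksonhandbook}. Notice that $\bDelta$ contains
the Borel sets, so that boundedness applies to all continuous images of sets in
$\bDelta$. We will use the next two classical results without proof.

\begin{theorem}[Martin, see {\cite[Section 3]{chanintro}}]\label{theormartin}
Assume $\AD$ and let $\kappa$ have a good coding system. For every
$P \colon [\kappa]^\kappa \to 2$ there is a club $E \subseteq \kappa$ such that
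$h \mapsto P(\hat{h})$ is constant on $[E]^\kappa$.
\end{theorem}

The second one is Moschovakis' Coding Lemma \cite[Section 7D]{mosch}, which we
need in the form given in \cite[Lemma 2.1]{mottoros}.

\begin{lemma}[Coding Lemma]\label{codinglemma}
Assume $\AD$. Let $\bLambda$ be a boldface pointclass which contains the clopen
sets and is closed under projections and under countable unions and
intersections. Let ${\prec} \in \bLambda$ be a strict well-founded relation on a
set of reals, whose rank function $r$ has range $\eta$. For every sequence
$\seq{A_\alpha}{\alpha<\eta}$ of nonempty sets of reals there is
$K \subseteq \{(x,z) \mid z \in A_{r(x)}\}$ in $\bLambda$ such that
$\{r(x) \mid (x,z) \in K\} = \eta$.
\end{lemma}

Fix a good coding system for $\kappa$. If $\fhi_z$ is total, let $E_z$ be the
club of nonzero limit ordinals closed under $\fhi_z$. Every club $E$ contains
some $E_z$: just let $\fhi_z(\xi)$ be the least element of $E$ above $\xi$.
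Moreover, if $A \neq \emptyset$ is the projection of a set in $\bDelta$ and
$\fhi_z$ is total for all $z \in A$, then
\begin{equation}\label{eqclub}
\bigcap\nolimits_{z \in A} E_z \text{ is a club.}
\end{equation}
In fact this set is closed, and it contains every nonzero limit ordinal which is
closed under $\xi \mapsto \sup_{z \in A}\fhi_z(\xi)$, a function from $\kappa$
to $\kappa$ by boundedness.

\begin{lemma}[\AD]\label{lemmaglue}
Let $\kappa$ have a good coding system, let $\eta<\kappa$, and let
$\seq{\mathcal{E}_\alpha}{\alpha<\eta}$ be a sequence of nonempty families of
clubs of $\kappa$. Then there is a club which, for every $\alpha<\eta$, is
contained in some member of $\mathcal{E}_\alpha$.
\end{lemma}

\begin{proof}
We can assume $\eta \geq 2$. Let $\bLambda$ be the class of projections of sets
in $\bDelta$. It is closed under projections, countable unions and countable
intersections\footnote{This requires choosing countably many sets in $\bDelta$.
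By boundedness $\bDelta \neq \pow(\RR)$, so $\bDelta$ is a surjective image of
$\RR$ by Wadge's Lemma, and countable choice for reals follows from $\AD$.}. The
relation
\[ x \prec y \iff \fhi_x(0) < \fhi_y(0) < \eta \]
is in $\bDelta$ and has rank function $x \mapsto \fhi_x(0)$. Let $A_\alpha$ be
the nonempty set of those $z$ such that $\fhi_z$ is total and $E_z$ is contained
in a member of $\mathcal{E}_\alpha$. Take $K$ as in Lemma \ref{codinglemma} and
let $A$ be its projection on the second coordinate. Then $A \in \bLambda$,
$A \subseteq \bigcup_{\alpha<\eta} A_\alpha$, and $A$ meets every $A_\alpha$, so
the club \eqref{eqclub} is as required.
\end{proof}

We now show that if the color of a sequence depends also on a marked initial
segment, then on a suitable set it depends \emph{only} on that segment. As
already said, the idea comes from \cite{chanjackson}. We give a complete proof
of the version that we need.

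\begin{proposition}[\AD]\label{proptails}
Let $\kappa$ have a good coding system, let $\eta<\kappa$, and let
$P \colon {}^{<\kappa}\kappa \times [\kappa]^\kappa \to \pow(\eta)$. Then there
is $H \in [\kappa]^\kappa$ such that $P(s,t) = P(s,t')$ whenever $s \conc t$ and
$s \conc t'$ are both in $[H]^\kappa$.
\end{proposition}

\begin{proof}
Say that a club $E$ \emph{decides} $s \in {}^{<\kappa}\kappa$ if
$h \mapsto P(s,\hat{h})$ is constant on $[E]^\kappa$. This property is inherited
by smaller clubs. Applying Theorem \ref{theormartin} to the statements
``$\alpha \in P(s,\cdot)$'' for $\alpha<\eta$, and then Lemma \ref{lemmaglue},
we see that every $s$ is decided by some club.

For $w,x \in \RR$ put $|w| = \fhi_w(0)$ if this is defined and $|w| = \kappa$
otherwise, and let $m(x) \leq \kappa$ be the least ordinal which is not in the
domain of $\fhi_x$. Consider the game on $\omega$ in which I produces a pair of
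reals $(w,x)$, II produces a pair of reals $(y,z)$, and the winner is determined
by the first of the following clauses that applies:
\begin{enumerate}[(a)]
\item if $\min\{m(x),m(y)\} < \omega|w|$, then I loses if $m(x) \leq m(y)$ and
II loses otherwise;
\item if $|w| = \kappa$, then I loses;
\item in the remaining case, II wins if and only if $\fhi_z$ is total and $E_z$
decides the sequence $s_{w,x,y}$ of length $|w|$ given by
\[ s_{w,x,y}(\xi) = \sup\nolimits_{n<\omega}
\max\{\fhi_x(\omega\xi+n),\fhi_y(\omega\xi+n)\}. \]
\end{enumerate}

Suppose first that I has a winning strategy. For $\xi,\beta<\kappa$ let
$B_{\xi,\beta}$ be the set of those $(y,z)$ such that $\fhi_y(\xi')$ is defined
and less than $\beta$ for all $\xi'<\xi$, and the reply $(w,x)$ of the strategy
satisfies $\xi < \omega|w|$. The last condition says that $\fhi_w(0)$ is not one
of the ordinals $\rho$ with $\omega\rho \leq \xi$, so
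$B_{\xi,\beta} \in \bDelta$. By (a), $\fhi_x(\xi)$ is defined for every reply
$(w,x)$ to an element of $B_{\xi,\beta}$, and by boundedness there is a least
$b(\xi,\beta) < \kappa$ which is above all these values. Let $e$ enumerate the
club of nonzero limit ordinals closed under $b$, put $h(\xi) = e(\xi+1)$, and
fix $y$ with $\fhi_y = h$.

Let $z$ be arbitrary and let $(w,x)$ be the reply to $(y,z)$. Since
$m(y) = \kappa$ and I wins, this run falls under (c). For $\xi<\omega|w|$ we
have $(y,z) \in B_{\xi,e(\xi)+1}$, and therefore
$\fhi_x(\xi) < b(\xi,e(\xi)+1) < h(\xi)$. Thus
$s_{w,x,y} = \restr{\hat{h}}{|w|}$. As $z$ varies, $w$ ranges over a continuous
image of $\RR$, so by boundedness there is $\theta<\kappa$ with $|w|<\theta$ for
all $z$. By Lemma \ref{lemmaglue} we can pick $z$ such that $E_z$ decides
$\restr{\hat{h}}{\rho}$ for all $\rho<\theta$. Then II wins by playing $(y,z)$,
a contradiction.

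Hence II has a winning strategy. For $\xi,\beta<\kappa$ consider the following
sets, which are in $\bDelta$:
\begin{align*}
B'_{\xi,\beta} & = \{(w,x) \mid \xi<\omega|w| \wedge
\forall \xi' \leq \xi\, (\fhi_x(\xi') \text{ is defined and less than }
\beta)\},\\
A_\beta & = \{(w,x) \mid |w| \leq \beta \wedge
\forall \xi' < \omega|w|\, (\fhi_x(\xi') \text{ is defined and less than }
\beta)\}.
\end{align*}
By (a), $\fhi_y(\xi)$ is defined for every reply $(y,z)$ to an element of
$B'_{\xi,\beta}$, so there is a least $b'(\xi,\beta)<\kappa$ above all these
values. If $(y,z)$ is the reply to some $(w,x) \in A_\beta$, then
$m(x) \geq \omega|w|$ and $|w|<\kappa$. Since II wins, the run falls under (c)
and $\fhi_z$ is total. By \eqref{eqclub}, the intersection $E^\beta$ of the sets
$E_z$ for all such replies is a club. Let $C$ be the club of those nonzero limit
ordinals $\alpha$ which are closed under $b'$ and belong to $E^\beta$ for all
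$\beta<\alpha$. Let $e$ now enumerate $C$, and put
\[ H = \{ e(\omega\iota+\omega) \mid \iota<\kappa \}. \]

Let $f = s \conc t \in [H]^\kappa$, let $\rho = \lh(s)$, and let $\beta$ be the
supremum of the range of $s$. Write $f(\xi) = e(\omega\iota_\xi+\omega)$ and put
$h(\omega\xi+n) = e(\omega\iota_\xi+n+1)$. Then $h \in [C]^\kappa$,
$\hat{h} = f$, and $h(\xi)<\beta<h(\omega\rho)$ for all $\xi<\omega\rho$ (the
second inequality holds also when $\rho = 0$). Moreover $\rho \leq \beta$,
because $f(\xi)>\xi$ for all $\xi$. Choose $(w,x)$ with $|w| = \rho$ and
$\fhi_x = h$, so that $(w,x) \in A_\beta$, and let $(y,z)$ be the reply. For
$\xi<\omega\rho$ we have $(w,x) \in B'_{\xi,h(\xi)+1}$, whence
\[ \fhi_y(\xi) < b'(\xi,h(\xi)+1) < h(\xi+1). \]
It follows that $s_{w,x,y} = s$. Thus $E_z$ decides $s$, and so does
$E^\beta \subseteq E_z$. Finally, $t = \hat{g}$ for the function
$g(\xi) = h(\omega\rho+\xi)$, whose values are elements of $C$ above $\beta$.
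Hence $g \in [E^\beta]^\kappa$. Since $E^\beta$ depends only on $s$, so does
$P(s,t)$.
\end{proof}

Taking $s = \emptyset$, and composing with the enumeration of a given
$H_0 \in [\kappa]^\kappa$, we get in particular that under the same hypotheses
\begin{equation}\label{eqpartition}
\text{every } Q \colon [H_0]^\kappa \to \pow(\eta)
\text{ is constant on } [H]^\kappa \text{ for some } H \in [H_0]^\kappa.
\end{equation}

\section{Decodable pairs and regular cardinalities}\label{sectionpairs}

For distinct $Z,Z' \subseteq \kappa$ we put $Z \lex Z'$ if
$\min(Z \sd Z') \in Z'$. By a \emph{copy} of $\pow(\kappa)$ we mean the range of
a $\lex$-preserving map from $\pow(\kappa)$ into itself.

For $0<\delta<\kappa$ let $\ell(\delta)$ be the last exponent in the Cantor
normal form of $\delta$. Thus $\ell(\delta) \geq \gamma$ if and only if
$\delta = \omega^\gamma\zeta$ for some $\zeta>0$, and in this case
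$\ell(\delta) = \gamma+\ell(\zeta)$. The intervals
$I_\beta = [\omega^\beta,\omega^{\beta+1})$, for $\beta<\kappa$, partition
$\kappa\setminus\{0\}$ according to the first exponent. For
$\beta,\gamma<\kappa$ we define the following ordinals, all less than $\kappa$:
\[ \lambda_\beta = 2\beta+2, \qquad \tau_\beta = (\lambda_\beta)^\omega, \qquad
\sigma(\beta,\gamma) = \ot\{\delta \in I_\beta \mid \ell(\delta) = \gamma\}. \]
Note that $\sigma(\beta,\gamma) = 0$ if and only if $\beta<\gamma$. Since
$\tau_\beta$ is infinite and
$\lambda_\beta\tau_\beta = (\lambda_\beta)^{1+\omega} = \tau_\beta$, we have
\begin{equation}\label{eqabsorb}
1+\tau_\beta = \tau_\beta, \qquad \text{and} \qquad
\theta\tau_\beta = \tau_\beta \text{ whenever } 1 \leq \theta \leq \lambda_\beta.
\end{equation}

The next lemma explains the role of the function $\ell$. Suppose that each
element $\alpha$ of a set $M$ is repeated at all the places $\delta$ with
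$\ell(\delta) = \alpha$, and let $N \subseteq M$ omit the least element of $M$.
Then, in order to locate the occurrences of the elements of $N$ in the
increasing enumeration of all the occurrences, we need to know only $N$ and
$\min M$.

\begin{lemma}\label{lemmaruler}
Let $\emptyset \neq M \subseteq \kappa$, let $\gamma = \min M$, and let $p$ be
the increasing enumeration of $\ell^{-1}(M)$. Then
\begin{enumerate}[i)]
\item $p(0) = \omega^\gamma$, and
$\ot(\ell^{-1}(M) \cap I_\beta) = \sigma(\beta,\gamma)$ for every
$\beta<\kappa$;
\item for every $N \subseteq M\setminus\{\gamma\}$,
\[ \ell^{-1}(N) = \{ p(\omega\nu) \mid 0<\nu<\kappa \wedge
\gamma+1+\ell(\nu) \in N \}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
The ordinals $\delta$ with $\ell(\delta) \geq \gamma$ are divided into the
consecutive blocks
\[ J_\nu = \{ \omega^\gamma(\omega\nu+n) \mid n<\omega \}\setminus\{0\}
\qquad (\nu<\kappa). \]
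The elements of a given block have the same first exponent, so each block is
contained in a single $I_\beta$. On the elements of $J_\nu$ with $n \geq 1$ the
function $\ell$ takes the value $\gamma \in M$. The only other element, which is
present just when $\nu>0$, is the first one, and on it $\ell$ takes the value
$\gamma+1+\ell(\nu)$. Therefore both $\ell^{-1}(M) \cap J_\nu$ and
$\ell^{-1}(\{\gamma\}) \cap J_\nu$ have order type $\omega$, whether or not
$\gamma+1+\ell(\nu) \in M$. This gives \textit{i)}, and shows that
$\ell^{-1}(M) \cap J_\nu = \{p(\omega\nu+n) \mid n<\omega\}$. Since
$\gamma \notin N$, the set $\ell^{-1}(N) \cap J_\nu$ is empty unless $\nu>0$ and
$\gamma+1+\ell(\nu) \in N$, in which case its only element is
$\min J_\nu = p(\omega\nu)$. This gives \textit{ii)}.
\end{proof}

We can now prove the main lemma, which does not use determinacy. The order of
the quantifiers is essential: the function $\Psi$ is given before the set $H$.

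\begin{lemma}\label{lemmadecoding}
There is a function
$\Psi \colon [\kappa]^{<\kappa} \times [\kappa]^\kappa \to
\pow(\kappa) \times \pow(\kappa)$ with the following property. For every
$H \in [\kappa]^\kappa$ there is a map $Z \mapsto F_Z$ from $\pow(\kappa)$ into
$[H]^\kappa$ such that, whenever $Z \lex Z'$ and $\rho = \min(Z \sd Z')$,
\begin{enumerate}[i)]
\item $\restr{F_Z}{\rho} = \restr{F_{Z'}}{\rho}$, and $F_Z \lex F_{Z'}$ as
subsets of $\kappa$;
\item there is $t$ such that $(\restr{F_Z}{\rho}) \conc t \in [H]^\kappa$ and
$\Psi(\restr{F_Z}{\rho},t) = (F_Z,F_{Z'})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first define $\Psi(s,t)$. Put $\rho = \lh(s)$ and $\gamma = t(0)$, and cut
the range of $t$ into consecutive pieces
\[ T^0_\rho < T^1_\rho < T^2_\rho < T^0_{\rho+1} < \dotsb <
T^0_\beta < T^1_\beta < T^2_\beta < \dotsb \qquad (\rho \leq \beta<\kappa), \]
where $T^0_\beta$, $T^1_\beta$ and $T^2_\beta$ have order type $\tau_\beta$,
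$\sigma(\beta,\gamma)$ and $2$, respectively (so $T^1_\beta$ may be empty).
Since $\kappa$ is regular there is exactly one way of doing this. Put
\[ N = \Big(\bigcup\nolimits_\beta T^0_\beta\Big)\setminus\{\gamma\}, \qquad
D = \bigcup\nolimits_\beta T^1_\beta, \]
let $d \in [\kappa]^\kappa$ enumerate $D$, and let
\[ D^- = \{ d(\omega\nu) \mid 0<\nu<\kappa \wedge \gamma+1+\ell(\nu) \in N \},
\qquad D^+ = D \setminus D^-. \]
Then $\Psi(s,t)$ is the pair of the ranges of the sequences $G$ and $G'$ which
extend $s$ and are given, for $\rho \leq \beta<\kappa$, by
\[ G(\beta) = \begin{cases} \max T^2_\beta & \text{if } \beta \in D^+,\\
\min T^2_\beta & \text{otherwise,}\end{cases} \qquad
G'(\beta) = \begin{cases} \max T^2_\beta & \text{if } \beta \in D^-,\\
\min T^2_\beta & \text{otherwise.}\end{cases} \]

Now let $H \in [\kappa]^\kappa$, and cut it into consecutive pieces
\[ U_0<V_0<W_0<U_1< \dotsb <U_\beta<V_\beta<W_\beta< \dotsb
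\qquad (\beta<\kappa), \]
where $U_\beta$, $V_\beta$ and $W_\beta$ have order type $\tau_\beta$,
$\ot(I_\beta)$ and $3$, respectively. All the elements of the pieces with index
$\beta$ are at least $\beta$. Let $u_\beta$ enumerate $U_\beta$, let $v$ be the
increasing function on $\kappa\setminus\{0\}$ which maps each $I_\beta$ onto
$V_\beta$, and let $a_\beta<a'_\beta<a''_\beta$ be the elements of $W_\beta$. By
\eqref{eqabsorb}, the ordinals below $\tau_\beta$ are exactly those of the form
$\lambda_\beta\nu+i$ with $\nu<\tau_\beta$ and $i<\lambda_\beta$. For
$Z \subseteq \kappa$ we define in turn
\begin{align*}
L_\beta(Z) & = \{2\alpha \mid \alpha \leq \beta \wedge \alpha \in Z\} \cup
\{2\alpha+1 \mid \alpha \leq \beta \wedge \alpha \notin Z\}
\subseteq \lambda_\beta,\\
R(Z) & = \{ u_\beta(\lambda_\beta\nu+i) \mid \beta<\kappa \wedge
\nu<\tau_\beta \wedge i \in L_\beta(Z) \},\\
S(Z) & = \{ v(\delta) \mid \ell(\delta) \in R(Z) \},\\
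F_Z(\beta) & = \begin{cases} a_\beta & \text{if } \beta \in S(Z),\\
a'_\beta & \text{otherwise.}\end{cases}
\end{align*}
Clearly $F_Z \in [H]^\kappa$. Fix $Z \lex Z'$, let $\rho = \min(Z \sd Z')$, and
put
\begin{gather*}
M = R(Z) \sd R(Z'), \qquad \gamma = \min M, \qquad N = R(Z)\setminus R(Z'),\\
D = S(Z) \sd S(Z'), \qquad D^- = S(Z)\setminus S(Z'), \qquad
D^+ = S(Z')\setminus S(Z).
\end{gather*}
We will find $t$ for which these objects coincide with those having the same
name in the definition of $\Psi(\restr{F_Z}{\rho},t)$.

We have $L_\beta(Z) = L_\beta(Z')$ for $\beta<\rho$, while
$L_\rho(Z) \sd L_\rho(Z') = \{2\rho,2\rho+1\}$ and $2\rho \in L_\rho(Z')$. Hence
$\gamma = u_\rho(2\rho) \in R(Z')$. In particular $\gamma \geq \rho$ and
$N \subseteq M\setminus\{\gamma\}$. For $\beta \geq \rho$ the set
$L_\beta(Z)\setminus L_\beta(Z')$ contains $2\rho+1$, so its order type $\theta$
satisfies $1 \leq \theta \leq \lambda_\beta$, and $N \cap U_\beta$ has order
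type $\theta\tau_\beta$. By \eqref{eqabsorb} we conclude that
\begin{equation}\label{eqfirst}
\ot((\{\gamma\} \cup N) \cap U_\beta) = \begin{cases} 0 & \text{if }
\beta<\rho,\\ \tau_\beta & \text{if } \beta \geq \rho.\end{cases}
\end{equation}

Next, $D$ and $D^-$ are the images under $v$ of $\ell^{-1}(M)$ and
$\ell^{-1}(N)$, respectively. Thus, if $d$ enumerates $D$, Lemma
\ref{lemmaruler} gives
\begin{gather}
\ot(D \cap V_\beta) = \sigma(\beta,\gamma) \quad \text{for all } \beta<\kappa,
\label{eqsecond}\\
D^- = \{ d(\omega\nu) \mid 0<\nu<\kappa \wedge \gamma+1+\ell(\nu) \in N \}.
\label{eqsigns}
\end{gather}
It also gives $d(0) = v(\omega^\gamma) \in V_\gamma$, so that
$d(0) \geq \gamma \geq \rho$, and $d(0) \in D^+$ because $\gamma \in R(Z')$. The
sequences $F_Z$ and $F_{Z'}$ differ exactly at the arguments in $D$. Hence they
agree below $\rho$, and the least element of the symmetric difference of their
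ranges is $a_{d(0)} = F_{Z'}(d(0))$. This proves \textit{i)}.

For \textit{ii)}, define for $\beta \geq \rho$
\[ W^*_\beta = \begin{cases} \{a_\beta,a'_\beta\} & \text{if } \beta \in D,\\
\{F_Z(\beta),a''_\beta\} & \text{otherwise,}\end{cases} \]
and let $t$ enumerate
\[ \{\gamma\} \cup N \cup D \cup \bigcup\nolimits_{\beta \geq \rho} W^*_\beta. \]
This subset of $H$ meets only pieces with index at least $\rho$, so
$(\restr{F_Z}{\rho}) \conc t \in [H]^\kappa$, and $t(0) = \gamma$. By
\eqref{eqfirst} and \eqref{eqsecond}, for $\beta \geq \rho$ its intersections
with $U_\beta$, $V_\beta$ and $W_\beta$ have order type $\tau_\beta$,
$\sigma(\beta,\gamma)$ and $2$. These intersections are therefore precisely the
pieces $T^0_\beta$, $T^1_\beta$ and $T^2_\beta$ used in the definition of
$\Psi(\restr{F_Z}{\rho},t)$. Consequently that definition recovers our sets $N$
and $D$, and by \eqref{eqsigns} also $D^-$ and $D^+$. Finally, for
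$\beta \geq \rho$ we have $T^2_\beta = W^*_\beta$, and the pair
$(G(\beta),G'(\beta))$ equals $(a'_\beta,a_\beta)$ if $\beta \in D^+$, equals
$(a_\beta,a'_\beta)$ if $\beta \in D^-$, and equals $(F_Z(\beta),F_Z(\beta))$ if
$\beta \notin D$. In each case it is $(F_Z(\beta),F_{Z'}(\beta))$, as required.
\end{proof}

By Lemma \ref{lemmadecoding} and Proposition \ref{proptails} we can make the
color of a pair depend only on the node at which the pair splits. It then
remains to split only at nodes of one color.

\begin{theorem}[\AD]\label{theormain}
Let $\kappa$ have a good coding system (e.g.\ let $\kappa = \omega_1$) and let
$\eta<\kappa$. For every $c \colon [\pow(\kappa)]^2 \to \pow(\eta)$ there is a
copy $\mathcal{X}$ of $\pow(\kappa)$ such that $c$ is constant on
$[\mathcal{X}]^2$.
\end{theorem}

\begin{proof}
Put $P(s,t) = c(\{A,A'\})$ if $s$ is increasing and $\Psi(s,t) = (A,A')$ with
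$A \neq A'$, and $P(s,t) = \emptyset$ otherwise. Let $H_0$ be given by
Proposition \ref{proptails}, and for $s \in [H_0]^{<\kappa}$ let $c^*(s)$ be the
common value of $P(s,t)$ for those $t$ such that $s \conc t \in [H_0]^\kappa$.

For each $f \in [H_0]^\kappa$, the function $\rho \mapsto c^*(\restr{f}{\rho})$
takes some value on an unbounded subset of $\kappa$, as one sees by applying
\eqref{eqpartition} to the function $t \mapsto c^*(\restr{f}{t(0)})$ on
$[\kappa]^\kappa$. Among the values which are taken unboundedly often, let
$Q(f)$ be the one that occurs first. By \eqref{eqpartition} again, there is
$H \in [H_0]^\kappa$ such that $Q$ has a constant value $q$ on $[H]^\kappa$. Let
$Z \mapsto F_Z$ be the map given by Lemma \ref{lemmadecoding} for this $H$. By
part \textit{ii)} of that lemma, for all distinct $Z,Z' \subseteq \kappa$
\begin{equation}\label{eqstem}
c(\{F_Z,F_{Z'}\}) = c^*(\restr{F_Z}{\rho}), \quad \text{where }
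\rho = \min(Z \sd Z').
\end{equation}

Identify each $Z \subseteq \kappa$ with its characteristic function. By part
\textit{i)} of Lemma \ref{lemmadecoding}, for every $\rho<\kappa$ the sequence
$\restr{F_Z}{\rho}$ depends only on $\restr{Z}{\rho}$. Call
$r \in {}^{<\kappa}2$ \emph{suitable} if $c^*(\restr{F_Z}{\lh(r)}) = q$ for some
(equivalently, every) $Z$ extending $r$. Given any $r \in {}^{<\kappa}2$, let
$Z$ be its extension by zeros. Since $Q(F_Z) = q$, there is a shortest suitable
initial segment of $Z$ which extends $r$, and we denote it by $r^+$. Define
$j \colon {}^{<\kappa}2 \to {}^{<\kappa}2$ recursively by
\[ j(r \conc k) = (j(r) \conc k)^+ \quad \text{for } k<2, \qquad
j(r) = \Big(\bigcup\nolimits_{\alpha<\lh(r)} j(\restr{r}{\alpha})\Big)^+, \]
where the second clause applies when $\lh(r)$ is zero or limit (the union has
length less than $\kappa$ by regularity). For $X \subseteq \kappa$ let
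$J(X) = \bigcup_{\alpha<\kappa} j(\restr{X}{\alpha}) \in {}^\kappa 2$.

If $X \lex X'$ and $r$ is their longest common initial segment, then
$J(X) \lex J(X')$, and the longest common initial segment of $J(X)$ and $J(X')$
is the suitable sequence $j(r)$. Therefore $F_{J(X)} \lex F_{J(X')}$, and
$c(\{F_{J(X)},F_{J(X')}\}) = q$ by \eqref{eqstem}. Thus
$\mathcal{X} = \{F_{J(X)} \mid X \subseteq \kappa\}$ is as required.
\end{proof}

Since $\eta$ injects into $\pow(\eta)$, the theorem covers all colorings by
fewer than $\kappa$ ordinals, and this is all we need for the applications. The
conjecture of \cite{pieces} is part \textit{ii)} of the next theorem for
$\kappa = \omega_1$.

\begin{theorem}[\AD]\label{theorregular}
Let $\kappa$ have a good coding system. Then:
\begin{enumerate}[i)]
\item every function with domain $\pow(\kappa)$ is either constant or injective
on some copy of $\pow(\kappa)$;
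\item $\pow(\kappa)$ is globally regular;
\item if $\eta<\kappa$ and
$|\pow(\kappa)| \leq |\prod_{\alpha<\eta} Y_\alpha|$, then
$|\pow(\kappa)| \leq |Y_\alpha|$ for some $\alpha<\eta$;
\item $(\pow(\kappa),\lex)$ embeds into every linear order $(Y,\prec)$ such that
$|\pow(\kappa)| \leq |Y|$.
\end{enumerate}
\end{theorem}

\begin{proof}
For \textit{i)}, given a function $\Phi$ apply Theorem \ref{theormain} to the
coloring which records whether $\Phi(Z) = \Phi(Z')$.

For \textit{ii)}, let $\Phi \colon \pow(\kappa) \to Y$ with
$|\pow(\kappa)| \nleq |Y|$. Then $\Phi$ cannot be injective on a copy of
$\pow(\kappa)$, so by \textit{i)} some fiber contains a copy. This fiber has
cardinality $|\pow(\kappa)|$ by the Cantor--Schr\"oder--Bernstein theorem.

For \textit{iii)}, let $\Phi$ be an injection into the product and color
$\{Z,Z'\}$ with the least $\alpha$ such that
$\Phi(Z)(\alpha) \neq \Phi(Z')(\alpha)$. On a copy which is homogeneous with
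color $\alpha$, the map $Z \mapsto \Phi(Z)(\alpha)$ is injective.

For \textit{iv)}, let $\Phi \colon \pow(\kappa) \to Y$ be injective and color a
pair $Z \lex Z'$ according to whether $\Phi(Z) \prec \Phi(Z')$. A homogeneous
copy yields a map from $\pow(\kappa)$ to $Y$ which either preserves or reverses
the order. In the second case we precompose it with
$Z \mapsto \kappa\setminus Z$, which reverses $\lex$.
\end{proof}

To pass from short sequences to small sets we need to well-order the latter
uniformly, and this is the only point at which we use $\AD^+$. Assume $\AD^+$
and $\mathsf{V} = \mathsf{L}(\pow(\RR))$. Since all sets of reals are
$\infty$-Borel, every set is then $\OD_T$ for some set of ordinals $T$. We also
have the following form of Woodin's perfect set dichotomy\footnote{It combines
two results of Woodin: an $\OD_T$ set of reals has an $\OD_T$ $\infty$-Borel
code, and the classes of a thin equivalence relation are ordinal definable from
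any $\infty$-Borel code for it. See \cite[Section 3]{caicedoketchersid}, and
also \cite[Sections 7 and 8]{chanintro}.}, where an equivalence relation is
\emph{thin} if it has no perfect set of pairwise inequivalent elements:
\begin{equation}\label{eqwoodin}
\tag{$\star$}
\begin{split}
& \text{if $T$ is a set of ordinals and $E$ is a thin $\OD_T$ equivalence}\\
& \text{relation on $\RR$, then every $E$-class is $\OD_T$.}
\end{split}
\end{equation}
Let $\pow_\kappa(X)$ denote the set of those subsets of $X$ which inject into
some ordinal less than $\kappa$.

\begin{theorem}[$\AD^+$]\label{theorsmallsets}
Let $\kappa$ have a good coding system and let $X$ be a surjective image of
$\RR$. Then $|\pow(\kappa)| \leq |\pow_\kappa(X)|$ if and only if
$|\pow(\kappa)| \leq |X|$.
\end{theorem}

\begin{proof}
One direction is trivial. For the other one we can assume that $X = \RR/E$ for
an equivalence relation $E$. Let $\Phi \colon \pow(\kappa) \to \pow_\kappa(X)$
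be injective. The coding system and $\Phi$ are coded by sets of reals, so we can
work in $\mathsf{L}(\pow(\RR))$, which is again a model of $\AD^+$. Fix a set of
ordinals $T$ such that $E$ and $\Phi$ are $\OD_T$.

Given $Z \subseteq \kappa$, merge all the $E$-classes which are not in $\Phi(Z)$
into a single class. The resulting equivalence relation is $\OD_{T,Z}$, and it
is thin because its quotient is well-orderable while $\RR$ is not. By
\eqref{eqwoodin}, every element of $\Phi(Z)$ is $\OD_{T,Z}$. Let $\Phi'(Z)$ be
the enumeration of $\Phi(Z)$ in the canonical well-ordering of $\OD_{T,Z}$. Then
$\Phi'$ is an injection of $\pow(\kappa)$ into ${}^{<\kappa}X$. Since
$|\pow(\kappa)| \nleq |\kappa|$, by part \textit{i)} of Theorem
\ref{theorregular} the length of $\Phi'(Z)$ has a constant value $\eta<\kappa$
on some copy of $\pow(\kappa)$. Hence $|\pow(\kappa)| \leq |{}^\eta X|$, and we
conclude by part \textit{iii)} of the same theorem.
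\end{proof}

We close by observing that Theorem \ref{theormain} can be extended neither to
$\kappa$ colors nor to triples, even if one asks only for a homogeneous set of
cardinality $|\pow(\kappa)|$. The reasons are the same as for the real line (see
\cite{blass}). The coloring $\rho(Z,Z') = \min(Z \sd Z')$ has no homogeneous set
with three elements. Next, color a triple $Z_0 \lex Z_1 \lex Z_2$ according to
whether $\rho(Z_0,Z_1)<\rho(Z_1,Z_2)$. If this inequality holds for all triples
from a set $\mathcal{X}$, then for each non-maximal $Z \in \mathcal{X}$ the
ordinal $\rho(Z,Z')$ is the same for all $Z' \in \mathcal{X}$ above $Z$, and it
is strictly increasing as a function of $Z$. Thus $|\mathcal{X}| \leq |\kappa|$,
and the other color is symmetric.

\begin{thebibliography}{99}

\bibitem{blass}
A.~Blass, A partition theorem for perfect sets, Proc.\ Amer.\ Math.\ Soc.\ 82
(1981), 271--277.

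\bibitem{caicedoketchersid}
A.~E.~Caicedo, R.~Ketchersid, A trichotomy theorem in natural models of $\AD^+$,
in: Set Theory and Its Applications, Contemp.\ Math.\ 533, Amer.\ Math.\ Soc.,
2011, 227--258.

\bibitem{chanintro}
W.~Chan, An introduction to combinatorics of determinacy, arXiv:1906.04344.

\bibitem{chancountable}
W.~Chan, The size of a set from the size of its countable power set, Pacific
J.\ Math.\ 344 (2026), 219--239.

\bibitem{chanjackson}
W.~Chan, S.~Jackson, Definable combinatorics at the first uncountable cardinal,
Trans.\ Amer.\ Math.\ Soc.\ 374 (2021), 2035--2056.

\bibitem{behavior}
W.~Chan, S.~Jackson, N.~Trang, Almost everywhere behavior of functions according
to partition measures, Forum Math.\ Sigma 12 (2024).

\bibitem{pieces}
W.~Chan, S.~Jackson, N.~Trang, Size of pieces in decompositions into the first
uncountable cardinal many pieces, preprint, 2025.

\bibitem{galvin}
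F.~Galvin, Partition theorems for the real line, Notices Amer.\ Math.\ Soc.\ 15
(1968), 660.

\bibitem{jacksonhandbook}
S.~Jackson, Structural consequences of AD, in: Handbook of Set Theory, Springer,
2010, 1753--1876.

\bibitem{jacksontalk}
S.~Jackson, Regularity, primeness, and partition results (joint work with
W.~Chan and N.~Trang), talk at the Third Berkeley Inner Model Conference, June
2025.

\bibitem{lsw}
P.~L\"ucke, P.~Schlicht, T.~Weinert, Choiceless Ramsey theory of linear orders,
Order 34 (2017), 369--418.

\bibitem{mosch}
Y.~N.~Moschovakis, Descriptive Set Theory, North-Holland, 1980.

\bibitem{mottoros}
L.~Motto Ros, Beyond Borel-amenability: scales and superamenable reducibilities,
Ann.\ Pure Appl.\ Logic 161 (2010), 829--836.

\end{thebibliography}

\end{document}
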